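# Discrete drift-diffusion model and boundary conditions of weakly coupled superlattices from a quantum kinetic equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The discrete drift-diffusion model of a weakly coupled superlattice is derived, together with its boundary conditions, from a density-matrix equation coupled to the Poisson equation. Elastic scattering is treated exactly and inelastic scattering by a charge-conserving relaxation term. The derivation holds at any temperature. After an initial layer, the error in the current is of fourth order in the tunneling amplitude, uniformly in time, number of wells, cross section and disorder. We obtain explicit transport and contact coefficients obeying an Einstein relation, and recover the usual sequential tunneling model as a further limit. Hyperbolic field domains and self-oscillations of the reduced model persist in the kinetic equation.

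## I. INTRODUCTION

Field domains and self-sustained oscillations in weakly coupled superlattices (SL) are described by discrete continuity and Poisson equations, closed by a law for the current through each barrier. Work on the foundations of such equations falls into three groups.

(i) *Stationary tunneling currents.* Bonilla, Platero and Sánchez [1] reduced the transfer Hamiltonian model of Ref. [2] to a discrete drift-diffusion (DDD) model with boundary conditions, for low or high enough temperature. Current formulas valid at intermediate temperatures have since become standard [3–6], and related ones follow from density matrices [3,7,8]. In this approach a stationary current is computed between wells assumed to be in equilibrium. It is then inserted in time-dependent balance equations, with no estimate of the error. Bonilla, Escobedo and Perales [9] pointed out that no derivation of the resulting model was known, and we are not aware of a later one.

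(ii) *Chapman–Enskog expansions.* Relaxation-time kinetic equations have been reduced formally to continuum drift-diffusion equations for miniband SL [9,10]. Contact laws are imposed separately.

(iii) *Limits of quantum kinetic equations.* Diffusive limits of the quantum Liouville equation with relaxation have been studied in the continuum [11] and on a lattice [12]. Collisions then dominate the level spacings, which removes the tunneling resonances. Rate equations have been rigorously obtained from damped Bloch equations in a prescribed field [13].

Here we supply the derivation missing in (i). Local equilibrium, stationarity of the tunneling current and the contact laws all follow from one kinetic equation with a self-consistent field, and the error is bounded. There is no restriction to low or high temperature, narrow levels, one occupied subband or nearly equal fields in adjacent periods. The elimination of coherences is an old idea [7,13], and our main collision term is that of Mermin [14] and of Degond and Ringhofer [11]. The new results are the uniform estimates for the complete nonlinear device, their dynamical consequences and, to our knowledge, the current law (23).

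Section II sets up the kinetic model, and Section III derives the DDD model from it. Section IV gives the transport and contact coefficients and the relation to Ref. [1]. Conclusions are drawn in Section V. The Appendix contains the expansion of the local equilibrium.

## II. QUANTUM KINETIC MODEL

### A. Hamiltonian and Poisson equation

The device has cross section $A$ and consists of an emitter ($i=0$), wells $i=1,\dots,N$ and a collector ($i=N+1$). We set $\hbar=1$. Layer $i$ has an arbitrary one-electron Hamiltonian $h_i$, which includes subbands, spin, in-plane motion and a given realization of impurities and roughness. We cut off the spectra so that all matrices are finite. Our error bounds do not depend on the cutoff.

Let $P_i$ project on layer $i$, and write $X_{ij}=P_iXP_j$ and $\mathrm{tr}=A^{-1}\mathrm{Tr}$. A one-electron density matrix $0\le\rho\le1$ has sheet densities $n_i=\mathrm{tr}\,\rho_{ii}$. The Hamiltonian is

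$$H=h+U+K,\qquad h=\bigoplus_i h_i,\quad U=\sum_iU_iP_i,\quad K=\sum_{i=0}^N(K_i+K_i^\dagger).\tag{1}$$

The tunneling operator $K_i=P_{i+1}K_iP_i$ may depend smoothly on the energy drop $u_i=U_i-U_{i+1}=el_iF_i$. Here $-F_i$ is the electric field and $l_i$ is the distance between layers, with $l_0$ and $l_N$ including the screening lengths of the contacts. The Poisson equation and the dc bias condition are

$$F_i-F_{i-1}=\frac e\varepsilon(n_i-N_D),\qquad i=1,\dots,N,\tag{2}$$

$$\sum_{i=0}^Nu_i=eV-\mu_0+\mu_{N+1}.\tag{3}$$

$N_D$ is the sheet doping, and $\mu_0$, $\mu_{N+1}$ are the fixed chemical potentials of the contacts.

### B. Collisions and contacts

The kinetic equation is

$$\dot\rho=-i[H,\rho]-\Gamma(\rho-R),\tag{4}$$

where $\Gamma$ is the inelastic rate and $R$ is a local equilibrium. Let $f(x)=(1+e^{\beta x})^{-1}$ with $\beta=1/k_BT$. In each well, define $\mu_i(n_i)$ by $n_i=\mathrm{tr}\,f(h_i-\mu_i)$. We treat two closures together.

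*Closure I* relaxes each layer to its isolated equilibrium:

$$R=\bigoplus_i f(h_i-\mu_i).\tag{5}$$

At $T=0$ the highest occupied level of a well is filled fractionally.

*Closure M* relaxes to the state of least free energy with the given well densities [11,14]:

$$R=f(h+K-m),\qquad m=\sum_i m_iP_i .\tag{6}$$

The multipliers $m_1,\dots,m_N$ are fixed by $\mathrm{tr}\,R_{ii}=n_i$, while $m_0=\mu_0$ and $m_{N+1}=\mu_{N+1}$.

In both cases collisions conserve the charge of each well, and the contacts exchange charge with the circuit. Closure M preserves thermal equilibrium exactly. Closure I does not in general, but it gives bounds that are uniform down to $T=0$ and to empty wells.

By Duhamel's formula, $\rho(t)$ is a convex combination of unitary transforms of $\rho(0)$ and of earlier values of $R$. Hence $0\le\rho\le1$ is preserved.

### C. Balance equations

Taking traces in (4) gives

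$$\dot n_i=J_{i-1}-J_i,\qquad J_i=2\,\mathrm{Im}\,\mathrm{tr}(K_i\rho_{i,i+1}).\tag{7}$$

Together with (2) and (3), this yields Ampère's law,

$$\frac\varepsilon e\dot F_i+J_i=J,\qquad J=\frac{\sum_jl_jJ_j}{\sum_jl_j},\qquad i=0,\dots,N.\tag{8}$$

These equations are exact but not closed, because $J_i$ depends on the coherences $\rho_{i,i+1}$.

### D. Assumptions

We fix an energy unit such that $\Gamma\le1$. For a given sample the unit may be $\Gamma$ itself. We assume:

- The operator norms of $K_i$ and $dK_i/du_i$ are at most $\lambda$ and $C_0\lambda$, respectively.
- The initial densities of all layers, and the equilibrium densities of the contacts, are at most $\bar n$.
- The state stays in a *working range*. For closure I this only means $n_i\le\bar n$, with any fields and any $T\ge0$. For closure M it means $T>0$ and $|\mu_i|,|u_i|\le M$.
- For closure M and $|\mu|\le M+1$,

$$\mathrm{tr}\,e^{-\beta(h_i-\mu)/2}\le Z\ \ \text{(all layers)},\qquad \frac{d}{d\mu}\mathrm{tr}\,f(h_i-\mu)\ge\kappa>0\ \ \text{(wells)}.\tag{9}$$

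Parabolic subbands satisfy (9) with constants independent of large $A$. A disorder potential bounded by $W$ shifts each level by at most $W$, so it changes $Z$ and $\kappa$ by at most a factor $e^{\beta W}$.

Below, $C$ and $c$ denote positive constants that depend only on $C_0$, $\bar n$ and $e^2\max_il_i/\varepsilon$, and for closure M also on $\beta,M,Z,\kappa$. They do not otherwise depend on the $h_i$, and they are independent of $N,A,V,\lambda,\Gamma$ and $t$. The small parameter is $\delta=\lambda/\Gamma$.

For a block we use the norm $|X|=\mathrm{tr}\sqrt{X^\dagger X}$, and for a full matrix $\|X\|=\max_{ij}|X_{ij}|$. We split $X=X^e+X^o$ into blocks with even and odd $i-j$.

## III. DERIVATION OF THE DISCRETE DRIFT-DIFFUSION MODEL

### A. Tunneling current

Let $p$ and $q$ label the exact eigenstates of $h_i$ and $h_{i+1}$. Put $f_p=f(E_p-\mu_i)$, $f_q=f(E_q-\mu_{i+1})$ and

$$\omega_{pq}=E_p-E_q+u_i,\qquad X_i=u_i+\mu_i-\mu_{i+1},\qquad \phi_{pq}=\frac{f_p-f_q}{X_i-\omega_{pq}} .$$

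$X_i$ is the drop in electrochemical potential. For $T>0$, $\phi_{pq}$ is the mean of $-f'$ between $E_p-\mu_i$ and $E_q-\mu_{i+1}$, so it is positive. Define

$$\mathcal J_i(n_i,n_{i+1},u_i)=\frac2A\sum_{p,q}|\langle q|K_i|p\rangle|^2\,\frac{\Gamma\,Q_{pq}}{\omega_{pq}^2+\Gamma^2},\tag{10}$$

$$Q_{pq}=f_p-f_q\ \ \text{(I)},\qquad Q_{pq}=X_i\phi_{pq}=f_p-f_q+\omega_{pq}\phi_{pq}\ \ \text{(M)}.\tag{11}$$

The *reduced model* consists of (2), (3) and (8) with $J_i$ replaced by $\mathcal J_i$. The cases $i=0$ and $i=N$ are its boundary conditions.

**Main result.** *Let $\lambda^2\le c\,\Gamma^3$ and $a_0=\|\rho^o(0)\|$. As long as a solution of (1)–(4) remains in the working range,*

$$\max_{0\le i\le N}|J_i(t)-\mathcal J_i|\le C\delta^4+C\lambda(\delta+a_0)\,e^{-\Gamma t/2},\tag{12}$$

*where $\mathcal J_i$ is evaluated at the instantaneous densities and fields.*

The initial state may be far from local equilibrium. At fixed $\Gamma$ the current is of order $\lambda^2$, so the relative error after the initial layer is of order $\lambda^2$.

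### B. Elimination of the coherences

Let $S=-i[H,R]$ and $\nu=\max_i|\dot n_i|+\max_i|\dot u_i|$. We need three properties of $R$.

(a) It carries no current: $\mathrm{Im}\,\mathrm{tr}(K_iR_{i,i+1})=0$.

(b) It obeys

$$\begin{aligned}\|R^e\|&\le C,&\|\dot R^e\|&\le C\nu,&\|S^e\|&\le C\lambda^2,\\ \|R^o\|&\le C\lambda,&\|\dot R^o\|&\le C\lambda\nu,&\|S^o\|&\le C\lambda .\end{aligned}\tag{13}$$

(c) We have $|S_{i,i+1}-s_i|\le C\lambda^3$, where

$$\langle p|s_i|q\rangle=i\langle p|K_i^\dagger|q\rangle\,Q_{pq}.\tag{14}$$

As a function of $(n_i,n_{i+1},u_i)$, the matrix $s_i$ has norm and Lipschitz constant at most $C\lambda$.

For closure I, $R$ is block diagonal and commutes with $h+U$. Thus $S^e=0$ and $S_{i,i+1}=i(R_{ii}K_i^\dagger-K_i^\dagger R_{i+1,i+1})=s_i$. All occupations increase with the density, so $|R_{ii}(n)-R_{ii}(n')|=|n-n'|$ at any $T\ge0$. This proves (a)–(c). For closure M they are proved in the Appendix.

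The deviation $y=\rho-R$ satisfies

$$\dot y=Ly-i[K,y]+S-\dot R,\qquad Ly=-i[h+U,y]-\Gamma y.\tag{15}$$

The evolution generated by $L$ multiplies each block by $e^{-\Gamma t}$ and by unitary matrices on the left and right. It therefore contracts $|\cdot|$ at the rate $\Gamma$, whatever the spectra and fields. The commutator with $K$ exchanges even and odd parts, and $\|[K,X]\|\le4\lambda\|X\|$.

Put $a=\|y^o\|$ and $b=\|y^e\|$. By (a), $|J_i|\le2\lambda a$. The total current in (8) is an average of the $J_i$, so $\nu\le C\lambda a$ with no factor of $N$. Equations (13) and (15) give, for almost every $t$,

$$\dot a\le-\Gamma a+4\lambda b+C\lambda^2a+C\lambda,\qquad \dot b\le-\Gamma b+C\lambda a+C\lambda^2.\tag{16}$$

The Cauchy–Schwarz inequality gives $|\rho_{ij}(0)|\le(n_in_j)^{1/2}\le\bar n$, so $a(0)+b(0)\le C$. Our hypothesis makes $\delta$ small, and adding the inequalities (16) yields $\dot a+\dot b\le-\Gamma(a+b)/2+C\lambda$. Hence $a,b\le C$ at all times. We insert this in the first inequality of (16), and the outcome in the second. Since $a(0)\le a_0+C\lambda$ and $\lambda\le\delta$,

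$$a\le a_0e^{-\Gamma t}+C\delta,\qquad b\le Ce^{-\Gamma t/2}+C\delta^2.\tag{17}$$

The wells therefore reach local equilibrium up to $O(\delta^2)$.

Now define

$$Y_i=\int_0^\infty e^{-(\Gamma+iu_i)\tau}\,e^{-ih_i\tau}s_i\,e^{ih_{i+1}\tau}\,d\tau .\tag{18}$$

It solves $LY_i+s_i=0$. Its matrix elements are $\langle p|s_i|q\rangle/(\Gamma+i\omega_{pq})$, so that $2\,\mathrm{Im}\,\mathrm{tr}(K_iY_i)=\mathcal J_i$. By (c), $|Y_i|\le C\delta$ and $Y_i$ has Lipschitz constant at most $C\delta/\Gamma$. In particular, $|\dot Y_i|\le C\delta^2a$.

The difference $z_i=y_{i,i+1}-Y_i$ obeys

$$\dot z_i-Lz_i=-i[K,y^e]_{i,i+1}+(S_{i,i+1}-s_i)-\dot R_{i,i+1}-\dot Y_i.\tag{19}$$

Only the even part of $y$ enters the commutator, which gains one order in $\delta$. By (13) and (17), the norm of the right side is at most

$$C(\lambda b+\lambda^3+\delta^2a)\le C(\lambda+\delta^2a_0)e^{-\Gamma t/2}+C\delta^3 .$$

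We integrate (19), using $|z_i(0)|\le a_0+C\delta$ and $\delta^2/\Gamma\le c$, and find

$$|z_i|\le C(\delta+a_0)e^{-\Gamma t/2}+C\delta^3/\Gamma .$$

Since $|J_i-\mathcal J_i|\le2\lambda|z_i|$, this proves (12).

**Explicit constant.** Take closure I with field-independent $K_i$, and put $E_C=e^2\bar n\max_il_i/\varepsilon$. Then $\|S\|\le2\lambda\bar n$, $\|\dot R\|\le4\lambda a$ and $|\dot Y_i|\le8\delta(\lambda+\delta E_C)a$. The upper limits of $a$ and $b$ as $t\to\infty$ satisfy $a_\infty\le\delta(4b_\infty+2\bar n)$ and $b_\infty\le8\delta a_\infty$. For $32\delta^2<1$, Eq. (19) gives

$$\limsup_{t\to\infty}|J_i-\mathcal J_i|\le\frac{2\lambda^2\bar n}{\Gamma}\cdot\frac{16\delta^2\,(5+E_C/\Gamma)}{1-32\delta^2}.\tag{20}$$

The first factor is the resonant current scale. The bound holds for every temperature, bias and SL length.

**Optimality.** Take closure I, $N=0$, $A=1$ and one level in each contact. The stationary solution of (4) has $J_0=2\lambda^2\Gamma(f_p-f_q)/(\omega_{pq}^2+\Gamma^2+4\lambda^2)$. This differs from (10) at order $\lambda^4$, so the power of $\lambda$ in (12) cannot be raised.

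### C. Evolution of densities and fields

Consider any current laws $\hat{\mathcal J}_i$ with Lipschitz constant $\Lambda$ such that $|\hat{\mathcal J}_i-\mathcal J_i|\le\theta$ in the working range. Let $(\hat n,\hat u)$ solve the corresponding rate equations with the initial densities of the kinetic solution, and put

$$\Delta=\max_i|n_i-\hat n_i|+\max_i|u_i-\hat u_i| .$$

While both solutions are in the working range, (7), (8) and (12) imply

$$\dot\Delta\le C\left[\Lambda\Delta+\theta+\delta^4+\lambda(\delta+a_0)e^{-\Gamma t/2}\right].$$

Gronwall's inequality gives

$$\Delta(t)\le C\left[\delta(\delta+a_0)+(\theta+\delta^4)\,t\right]e^{C\Lambda t}.\tag{21}$$

For the reduced model itself, $\theta=0$, and (18) gives $\Lambda\le C\delta^2$. Thus

$$\Delta(t)\le C\delta(\delta+a_0)\,e^{C\delta^2t}.\tag{22}$$

At fixed $\Gamma$ the dielectric relaxation time is of order $\delta^{-2}$. If $a_0=O(\delta)$, densities and fields are therefore correct to $O(\delta^2)$ on that time scale, uniformly in $N$ and $A$. The kinetic solution cannot leave the working range while the right side of (22) is less than the distance from the reduced solution to the edge of the range.

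Near an attractor the estimate extends to all times. Let $\mathcal A$ be an invariant set of the reduced model. Suppose that reduced trajectories starting within a distance $d$ of $\mathcal A$ stay at least $d$ from the edge of the range, and halve their distance to $\mathcal A$ in a time $t_1=\tau_1/\delta^2$. We restart the Gronwall argument at each time $kt_1$. The distances $d_k$ from the kinetic solution to $\mathcal A$ at these times obey

$$d_{k+1}\le\tfrac12d_k+C\delta\left(\delta+a_0e^{-\Gamma kt_1/2}\right)e^{C\tau_1}.$$

For small $\delta$ the last term is below $d/2$, so $d_0\le d$ implies $d_k\le d$ for all $k$. Then $\limsup d_k\le C\delta^2e^{C\tau_1}$, and (22) gives a bound of the same form between the times $kt_1$.

### D. Field domains and self-oscillations

Fix a sample, $\Gamma$ and $T>0$, and let $K_i=\lambda\hat K_i$. In the slow time $\lambda^2t$ the reduced model does not depend on $\lambda$.

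**Persistence.** *Suppose the reduced model has a hyperbolic stationary state or periodic orbit in the interior of the working range. For small $\lambda$, the kinetic equation has an exact stationary or periodic solution with the same number of unstable directions. Its densities, its fields and its period in the slow time converge to the reduced ones as $\lambda\to0$.*

We use Fenichel's theorem [15] in the following form. Consider a smooth system $\dot n=\lambda B(n,y,\lambda)$, $\dot y=G(n,y,\lambda)$, with $n$ in a compact domain with smooth boundary. Suppose $G(n,0,0)=0$ and all eigenvalues of $\partial_yG(n,0,0)$ have negative real part. Then for any finite $r$ and small $\lambda$ there is a locally invariant, normally attracting graph $y=\eta(n,\lambda)$, jointly $C^r$, with $\eta(n,0)=0$.

Equations (7) and (15) have this form on the space of Hermitian $y$ with $\mathrm{tr}\,y_{ii}=0$ in the wells. The eigenvalues of $L$ have real part $-\Gamma$. On the graph, $\dot n$, $\dot R$ and $\dot y$ are $O(\lambda^2)$, so the terms of order $\lambda$ in (15) give $\eta_{i,i+1}=Y_i+O(\lambda^2)$. By joint smoothness, $\lambda^{-2}\dot n$ converges in $C^1$ to the reduced vector field.

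The implicit function theorem, applied to this vector field or to its Poincaré map, continues the hyperbolic solution. All directions normal to the graph are stable. Finally, the solution is bounded for all real $t$, so Duhamel's formula started at $t=-\infty$ shows that $0\le\rho\le1$. This completes the proof.

In particular, a hyperbolic limit cycle of the reduced model due to monopole or dipole recycling is also an oscillation of the quantum kinetic equation.

## IV. DRIFT VELOCITY, DIFFUSION AND CONTACT COEFFICIENTS

### A. Arbitrary inelastic rate

For closure M, Eq. (10) reads

$$\mathcal J_i=\sigma_iX_i,\qquad \sigma_i=\frac2A\sum_{p,q}|\langle q|K_i|p\rangle|^2\frac{\Gamma\,\phi_{pq}}{\omega_{pq}^2+\Gamma^2}\ge0.\tag{23}$$

For wells with a common function $\mu(n)$ and period $l$, this is exactly a DDD law:

$$\mathcal J_i=\frac{n_iv}{l}-D\,\frac{n_{i+1}-n_i}{l^2},\qquad v=\frac{el^2\sigma_iF_i}{n_i},\qquad D=l^2\sigma_i\frac{\mu_{i+1}-\mu_i}{n_{i+1}-n_i}.\tag{24}$$

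Unlike the coefficients of Ref. [1], $v$ and $D$ depend on the densities as well as on the field. They satisfy the Einstein relation

$$\frac Dv=\frac{n_i}{eF_i}\,\frac{\mu_{i+1}-\mu_i}{n_{i+1}-n_i}$$

at every field and every $T>0$. The boundary conditions are

$$\mathcal J_0=\sigma_0\,[el_0F_0+\mu_0-\mu_1(n_1)],\qquad \mathcal J_N=\sigma_N\,[el_NF_N+\mu_N(n_N)-\mu_{N+1}].\tag{25}$$

They hold for either sign of the bias and include tunneling back from the collector. The Ohmic conditions often used in simulations [6] omit the chemical potential differences.

The model also has a free energy balance, including the contacts (see Ref. [16] for miniband SL). Define

$$\mathcal F=\sum_{i=1}^N\int^{n_i}\!\mu_i(n)\,dn+\frac\varepsilon2\sum_{i=0}^Nl_iF_i^2+\frac\varepsilon e(\mu_0F_0-\mu_{N+1}F_N).$$

When we differentiate using (7) and (8), the coefficient of $\mathcal J_i$ is $-X_i$. That of $J$ is $eV$, by (3). Hence

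$$\dot{\mathcal F}=eVJ-\sum_{i=0}^N\sigma_iX_i^2.\tag{26}$$

The sums can be done for clean layers of large area. Let the subband energies be $E_j$ in layer $i$ and $E_{j'}$ in layer $i+1$, with momentum-conserving amplitudes $t_{j'j}$. Put $g(x)=N_0k_BT\ln(1+e^{\beta x})$ with $N_0=m^*/\pi$. Integration over the in-plane energy gives

$$\sigma_i=\sum_{j,j'}\frac{2|t_{j'j}|^2\,\Gamma}{(u_i+E_j-E_{j'})^2+\Gamma^2}\;\frac{g(\mu_i-E_j)-g(\mu_{i+1}-E_{j'})}{\mu_i-E_j-\mu_{i+1}+E_{j'}}.\tag{27}$$

For a contact, the corresponding index runs over its longitudinal levels. At a resonance, the resonant term of $\mathcal J_i$ is $2|t_{j'j}|^2/\Gamma$ times the difference of subband populations, as in Ref. [7]. For a single subband,

$$\mathcal J_i=\frac{2|t_{11}|^2\Gamma}{u_i^2+\Gamma^2}\left[n_i-n_{i+1}+u_i\,\frac{n_i-n_{i+1}}{\mu_i-\mu_{i+1}}\right].\tag{28}$$

At equal densities this has the Esaki–Tsu form [17]. Closure I lacks the last term, a known defect of the first-order density-matrix current [8].

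### B. Dominant elastic scattering

The sequential tunneling model is recovered when $\Gamma$ is small compared with the elastic broadening. The law (10) depends on the layers only through their densities of states and the measure

$$w_i(E,E')=\frac1A\sum_{p,q}|\langle q|K_i|p\rangle|^2\,\delta_{\rm D}(E-E_p)\,\delta_{\rm D}(E'-E_q),$$

where $\delta_{\rm D}$ is the Dirac function. We make two further assumptions.

First, these quantities are self-averaging. That is, they have limits as $A\to\infty$, and the law $\mathcal J_i^\infty$ computed from the limits satisfies $|\mathcal J_i-\mathcal J_i^\infty|\le\lambda^2\theta_A$, with $\theta_A\to0$ at fixed $\Gamma$.

Second, the limiting forward and backward rates

$$G_i^+(x)=2\pi\!\int\! w_i(E,E+x)f(E-\mu_i)\,dE,\qquad G_i^-(x)=2\pi\!\int\! w_i(E,E+x)f(E+x-\mu_{i+1})\,dE\tag{29}$$

are bounded by $C_1\lambda^2$. They are also Lipschitz with that constant in $x\in\mathbb R$, in the densities and in $u_i$, which enters through $K_i$. The constants $C$ may now depend on $C_1$.

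The golden-rule current is $\mathcal G_i=G_i^+(u_i)-G_i^-(u_i)$. For closure I,

$$\mathcal J_i^\infty=\frac1\pi\int\frac{\Gamma\,[G_i^+(x)-G_i^-(x)]}{(u_i-x)^2+\Gamma^2}\,dx .$$

Splitting the integral at $|u_i-x|=1$ gives $|\mathcal J_i^\infty-\mathcal G_i|\le C\lambda^2\Gamma(1+|\ln\Gamma|)$.

By (11), closure M adds the term

$$2\Gamma\int\frac{(u_i-x)\,\Pi(x)}{(u_i-x)^2+\Gamma^2}\,dx,\qquad \Pi(x)=\int w_i(E,E+x)\,\phi\,dE .$$

Since $-f'\le\beta f$, we have $0<\phi_{pq}\le\beta(f_p+f_q)$. Therefore $0\le\Pi\le\beta(G_i^++G_i^-)/2\pi$ and $\int\Pi\,dx\le C\lambda^2$. The same splitting gives the same bound.

We can now apply (21) with $\hat{\mathcal J}_i=\mathcal G_i$ and $\Lambda=C\lambda^2$. For either closure, the distance from the kinetic solution to that of the golden-rule model satisfies

$$\Delta(t)\le C\left[\delta(\delta+a_0)+\left(\theta_A+\Gamma(1+|\ln\Gamma|)+\frac{\lambda^2}{\Gamma^4}\right)\lambda^2t\right]e^{C\lambda^2t}.\tag{30}$$

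For example, let $A\to\infty$ and then $\lambda\to0$ with $\Gamma=\lambda^{2/5}$. The error is $O(\lambda^{2/5}|\ln\lambda|)$ on the dielectric time scale $\lambda^{-2}$, uniformly in $N$. No Born approximation or particular line shape has been used.

To compare with Ref. [1], let the disorder in adjacent layers be independent and let $K_i$ conserve in-plane momentum. The average of $w_i$ then factorizes into averaged spectral functions. Suppose these are diagonal in the subband index, with normalized shapes $A_j(\epsilon)$ that depend only on the longitudinal energy $\epsilon$. Then

$$\mathcal G_i=2\pi N_0k_BT\sum_{j,j'}|t_{j'j}|^2\int A_j(\epsilon)A_{j'}(\epsilon+u_i)\,\ln\frac{1+e^{\beta(\mu_i-\epsilon)}}{1+e^{\beta(\mu_{i+1}-u_i-\epsilon)}}\,d\epsilon.\tag{31}$$

This is the transfer Hamiltonian current from which Ref. [1] starts, with the matrix elements evaluated at the subband energies. Its narrow-level form is the formula used in Refs. [4,6].

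## V. CONCLUSIONS

The DDD model and its contact laws follow from a quantum kinetic equation at any temperature, with the optimal and uniform error (12). With Mermin's collision term the coefficients are explicit and thermodynamically consistent. The golden-rule model of earlier work is a controlled limit, under the two assumptions of Section IV B.

The starting point has limitations. Inelastic collisions are modeled by one relaxation rate, interactions by the Hartree field, and contact screening by fixed lengths. The constants for closure M are not uniform as $T\to0$ or as a well empties, although those for closure I are. The persistence result presupposes a hyperbolic solution of the reduced model, and its threshold for $\lambda$ may depend on the sample.

## APPENDIX: EXPANSION OF THE LOCAL EQUILIBRIUM

We prove properties (a)–(c) for closure M. The required bounds must hold in trace norm per unit area, independently of the cutoff. We start from the classical representation

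$$f(x)=\frac1{2\beta}\int_{-\infty}^\infty\frac{e^{-\zeta x}\,d\tau}{\cosh(\pi\tau/\beta)},\qquad \zeta=\frac\beta2+i\tau .$$

The Dyson series of $e^{-\zeta(h-m+K)}$ gives $R=\sum_{k\ge0}R^{(k)}$, where

$$R^{(k)}=\frac1{2\beta}\int\frac{(-\zeta)^k\,d\tau}{\cosh(\pi\tau/\beta)}\int e^{-r_0\zeta(h-m)}K\,e^{-r_1\zeta(h-m)}\cdots K\,e^{-r_k\zeta(h-m)}\,dr.\tag{A1}$$

The inner integral is over the simplex $r_j\ge0$, $\sum_jr_j=1$, of volume $1/k!$.

Each block of (A1) is a sum over at most $2^k$ nearest-neighbor paths. It vanishes unless $k-|i-j|$ is even and nonnegative. For $|m_j|\le M+1$, Eq. (9) bounds the Schatten norm of order $1/r$ of $e^{-r\zeta(h_j-m_j)}$ by $(AZ)^r$. By Hölder's inequality, each path then has norm $|\cdot|\le Z\lambda^k$.

A variation of $m$ multiplies this bound by at most $|\zeta|\max_j|dm_j|$, and a variation of $u$ by at most $kC_0\max_j|du_j|$. Furthermore, $(2\lambda|\zeta|)^k/k!\le(2\beta\lambda)^ke^{|\zeta|/\beta}$, and $(1+|\zeta|)e^{|\zeta|/\beta}/\cosh(\pi\tau/\beta)$ is integrable. Hence

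$$\|R^{(k)}\|\le C(2\beta\lambda)^k,\qquad \|dR^{(k)}\|\le C(k+1)(2\beta\lambda)^k\max_j(|dm_j|+|du_j|).\tag{A2}$$

We take $4\beta\lambda\le1$, so that these series converge.

The constraints on $m$ become

$$n_i=\mathrm{tr}\,f(h_i-m_i)+\psi_i(m,u),\qquad \psi_i=\sum_{k\ge2}\mathrm{tr}\,R^{(k)}_{ii}.$$

By (A2), $\psi_i$ and its Lipschitz constant in the maximum norm are at most $C\lambda^2$. By (9), the map $m_i\mapsto\mu_i(n_i-\psi_i(m,u))$ is then a contraction of the cube $|m_i-\mu_i(n_i)|\le1$ for small $\lambda$. Its fixed point depends smoothly on the data and satisfies

$$|m_i-\mu_i|\le C\lambda^2,\qquad |\dot m_i|\le C\nu .\tag{A3}$$

There is no other solution, because $\mathrm{tr}\,R_{ii}$ is the derivative with respect to $m_i$ of the strictly convex function $\beta^{-1}\mathrm{tr}\ln(1+e^{-\beta(h+K-m)})$. The bounds on $R$ and $\dot R$ in (13) follow from (A2) and (A3).

Next, $R$ commutes with $h+K-m$, which has two consequences. First, $\mathrm{tr}\,P_j[K,R]=0$ for every layer. The currents carried by $R$ into and out of each layer are thus equal. No barrier precedes layer $0$, so they all vanish, which is (a).

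Second, $S=-i[U+m,R]$, that is,

$$S_{ij}=-i\,(U_i+m_i-U_j-m_j)\,R_{ij}.$$

In the working range the prefactor is at most $C|i-j|$ in modulus. Only orders $k\ge|i-j|$ contribute to $R_{ij}$, so (A2) gives the bounds on $S$ in (13).

Finally, (A2) and (A3) imply

$$S_{i,i+1}=-iX_i\,R^{(1)}_{i,i+1}\big|_{m=\mu}+O(\lambda^3).$$

First-order perturbation theory gives $\langle p|R^{(1)}|q\rangle=-\phi_{pq}\langle p|K_i^\dagger|q\rangle$ at $m=\mu$, which yields (14). The norm and Lipschitz bounds on $s_i$ follow from (A2) with $k=1$ and from $d\mu_i/dn_i\le1/\kappa$. This proves (c).
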